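# Limit laws for the number of accessible paths, with and without backsteps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Brunet and Shi found the limit law of the number of accessible paths in the directed $N$-cube when the starting fitness is $O(1/N)$. We find the limit law above, inside and below the critical window. We do so for the directed cube, the cube with backsteps, Hamming graphs, and all Cartesian powers of abelian Cayley digraphs. Above the window, the normalised count converges to a product of two independent branching random walk martingale limits, which need not be exponential. Inside the window, the count converges to a mixed compound Poisson law whose cluster sizes are powers of two. This gives the exact limiting probability that an accessible path exists.

## 1. Introduction

Give the vertices of a directed graph independent uniform labels in $[0,1]$, except that a source has label $x$ and a target has label $1$. A path is *accessible* if its labels increase. Let $\Theta$ be the number of accessible paths from source to target. Subtracting $x$ modulo 1, we may instead give the source label $0$ and the target label $t=1-x$.

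### 1.1 Previous results

* **Directed cube.** Berestycki, Brunet and Shi [3, Theorem 2] proved that, for $x=X/N$, the ratio $\Theta/N$ converges in law to $e^{-X}$ times a product of two independent standard exponentials. Hegarty and Martinsson [7] proved that $\mathbb P(\Theta\ge1)$ falls from 1 to 0 in the window $x=(\ln N+O(1))/N$.
* **Cube with backsteps.** The exponential growth rate of $\mathbb E\Theta$ was found in [4]. The threshold conjectured there was proved by Martinsson [11] for targets at distance $\beta N$ with $\beta\ge0.002$, and by Li [9] for all $\beta>0$. Li also located the window, of width $1/N$, and showed that inside it $\mathbb P(\Theta\ge1)$ stays away from 0 and 1.
* **More alleles.** Schmiegelt and Krug [13] located the window for a large class of Cartesian powers. Above it they prove $\liminf\mathbb P(\Theta\ge1)>0$, and they state the expectation that the limit is 1.
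* **Edge labels.** For directed paths in the cube with labels on the edges, Eide, Gösgens and Prałat [6] proved a mixed Poisson limit. Kistler, Schertzer and Schmidt [8] proved a Cox limit for oriented first-passage percolation.

To my knowledge, no limit law for $\Theta$ was known with backsteps, or inside the critical window of any of these vertex models.

### 1.2 Setting

Let $G$ be an abelian group generated by a finite set $S\subset G\setminus\{0\}$. A *step* is a vector of $G^N$ with one coordinate in $S$ and all others zero. Let $E$ be the set of steps. Our graph has vertex set $G^N$ and arcs $v\to v+e$ for $e\in E$.

The source is $0$ and the target is $w=w(N)$. We assume throughout that:

* the coordinates of $w$ lie in a fixed finite set $A$, each element of which is a (possibly empty) sum of elements of $S$;
* their empirical distribution $p_N$ converges to some $p$ with $p(0)<1$;
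* the labels $\omega$ satisfy $\omega(0)=0$ and $\omega(w)=t=t(N)\in(0,1]$, where $t\to\tau>0$.

Define
$$k_r(x)=\sum_{n\ge0}\frac{r^n}{n!}\,\#\{(\sigma_1,\dots,\sigma_n)\in S^n:\sigma_1+\dots+\sigma_n=x\},$$
$$K_r(v)=\prod_{i=1}^Nk_r(v_i),\qquad D_r(v)=\partial_rK_r(v)=\sum_{e\in E}K_r(v-e),\qquad D=D_t(w).$$
For $x\in A$ and $\sigma\in S$ put $a(x,\sigma)=k_\tau(x-\sigma)/k_\tau(x)$. Set
$$\nu=\sum_xp(x)\sum_{\sigma\in S}\delta_{a(x,\sigma)},\qquad \lambda=\int a\,d\nu>0,\qquad \Gamma=\sum_xp(x)\ln k_\tau(x),$$
$$b=|S\cap(-S)|,\qquad \Delta=\sum_xp(x)\sum_{\substack{\sigma,\sigma'\in S\\ \sigma+\sigma'\in S}}a(x,\sigma+\sigma'),\qquad \kappa=\tau\Big(1+\frac{b+\Delta}{\lambda}\Big).$$

Consider a branching process started from one individual born at time 0. An individual born at time $s$ has children whose birth times and marks form a Poisson process of intensity $\mathrm{Leb}|_{(s,\infty)}\otimes\nu$. Let
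$$W_h=\sum_{u\text{ in generation }h}e^{-\lambda\cdot(\text{birth time of }u)}\prod(\text{the }h\text{ marks along the ancestral line of }u).$$
This is a nonnegative martingale of mean one. Let $W$ be its limit and $W'$ an independent copy. If $\Gamma\ge0$, then $\mathbb EW=1$ and $W>0$ almost surely (Lemma 5).

### 1.3 Results

**Theorem 1.** The mean $m=\mathbb E\Theta$ satisfies $m\sim e^{-\tau b/\lambda}D$. Moreover:

**(a)** If $m\to\infty$, then $\Theta/m\to WW'$ in law.

**(b)** If $m\to\mu\in(0,\infty)$, then
$$\Theta\ \longrightarrow\ \sum_{i=1}^{\Pi}2^{P_i}\quad\text{in law}.$$
Here $\Pi$ is Poisson with random mean $\mu e^{-\kappa}WW'$, and the $P_i$ are independent Poisson$(\kappa)$ variables, independent of $\Pi$.

**(c)** If $m\to0$, then $\mathbb P(\Theta\ge1)\sim e^{-\kappa}m$. Conditionally on $\Theta\ge1$, the count $\Theta$ converges in law to $2^{P_1}$.

Since $N^{-1}\ln D\to\Gamma$, we have $\Gamma\ge0$ in cases (a) and (b). Case (a) includes exponentially large $m$.

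**Corollary 2 (the critical window).** Let $\hat t$ solve $K_{\hat t}(w)=1$, and put $\hat\lambda=D_{\hat t}(w)/N$. Fix $X\in\mathbb R$, and suppose that
$$t=\hat t-\frac{\ln N+X}{\hat\lambda N}$$
is at most 1 for large $N$. Then
$$\mathbb P(\Theta=0)\to\mathbb E\exp\big(-c_*e^{-X}WW'\big),\qquad c_*=\lambda\exp\Big(-\tau-\frac{\tau(2b+\Delta)}{\lambda}\Big).$$
If instead $X=X(N)\to-\infty$, still with $t\le 1$, then $\mathbb P(\Theta\ge1)\to1$.

*Proof.* Here $\tau=\lim\hat t$ is the root of $\Gamma=0$, and $\hat\lambda\to\lambda$. Taylor's formula gives $\ln K_t(w)=-\ln N-X+o(1)$, so $D\to\lambda e^{-X}$. Now apply (b). The last claim follows from monotonicity in $t$ and from $W>0$. ∎

The main special cases are as follows.

**Directed cube** ($G=\mathbb Z$, $S=\{1\}$, $w=(1,\dots,1)$). Here $m=N(1-x)^{N-1}$ and $\kappa=\tau$. In cases (a) and (b) we have $\tau=1$ and $\nu=\delta_1$, so $W$ is a standard exponential by [3, Theorem 4]. Thus (a) extends the main theorem of [3] from $x=O(1/N)$ to the whole range $\ln N-Nx\to\infty$. At $x=(\ln N+X)/N$,
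$$\mathbb P(\Theta=0)\to\int_0^\infty\frac{e^{-y}\,dy}{1+e^{-1-X}y}.$$

**Cube with backsteps** ($G=\mathbb Z_2$, target at distance $\sim\beta N$ with $0<\beta\le1$). Here
$$\nu=\beta\delta_{\coth\tau}+(1-\beta)\delta_{\tanh\tau},\qquad b=1,\qquad\Delta=0.$$
In the antipodal critical window, $\tau=\ln(1+\sqrt2)$, $\lambda=\sqrt2$ and $c_*=\sqrt2\,(1+\sqrt2)^{-1-\sqrt2}$. In this case $W$ is not exponential. Decomposing at the first generation gives $\mathbb EW^7\ge\frac87\mathbb EW^7$, so $\mathbb EW^7=\infty$.

**Hamming graphs** ($G=\mathbb Z_q$, $S=G\setminus\{0\}$). Here $b=q-1$ and $\Delta=(q-2)\lambda$. Corollary 2 gives the zero–one threshold expected in [13], together with its exact profile.

**First-passage site percolation.** Let $G$ be finite and $\lim\hat t<1$. Let $\mathcal T$ be the least total cost of the interior vertices of a path from $0$ to $w$, for independent uniform costs. Martinsson [11] proved that $\mathbb P(\mathcal T\le t)=\mathbb P(\Theta\ge1)$ for $t\le1$. Hence, with $\zeta$ an independent standard exponential,
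$$\hat\lambda N(\mathcal T-\hat t)+\ln N\to\ln\frac{\zeta}{c_*WW'}\quad\text{in law}.$$

### 1.4 Method

We size-bias by planting an accessible path, as in [10]. We show that planting has only two effects. It tilts the labels near the two endpoints, and it adds a cluster of local modifications of the planted path. This gives an identity of Stein type, as in [2], which determines the limit. No second moment of $\Theta$ is needed.

The factorisation into two endpoint contributions comes from [3]. Counting deviations from a fixed path, and the convexity idea behind Lemma 4, follow Martinsson [12]; see also [13]. Li [9] observed the Poisson behaviour of short repetitions along a path in the cube.

## 2. The planted path

Constants $c,C>0$ do not depend on $N$, which is always large. "Whp" means with probability tending to 1. Let $\|v\|$ be the word length of $v$ with respect to $E\cup(-E)$. Put
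$$\rho=N^{-9/10},\qquad n_0=\lceil N^{1/5}\rceil,\qquad M=\max(D,1).$$

We have $K_r*K_s=K_{r+s}$ and $D\sim\lambda NK_t(w)$. The function $k_r(x)$ is nondecreasing in $r$, and $\sum_xk_r(x)=e^{|S|r}$. As $r\to0$,
$$k_r=\mathbf 1_{\{0\}}+r\mathbf 1_S+(\text{a nonnegative function of total mass }O(r^2)).\tag{1}$$
Comparing coordinate by coordinate gives, for $r\le t$,
$$K_r(w-v)\le C^{\|v\|}K_t(w),\qquad K_\rho(v)\le2(C\rho)^{\|v\|}.\tag{2}$$
In a word of sum zero, every coordinate that is used is used at least twice. Therefore
$$\#\{\text{words of length }q\text{ in }E\cup(-E)\text{ with sum }0\}\le(Cq)^qN^{\lfloor q/2\rfloor}.\tag{3}$$

The *spine* $\gamma$ is a random word $(e_1,\dots,e_\ell)$ of steps with sum $w$, together with times $0=s_0<s_1<\dots<s_\ell=t$. Its law is $D^{-1}$ times the product of counting measure on words and Lebesgue measure on $(s_1,\dots,s_{\ell-1})$. This is a probability measure by the definition of $D$. Write $v_j=e_1+\dots+e_j$ for its vertices and $r_j=s_j-s_{j-1}$ for its gaps.

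Let SA be the event that the $v_j$ are distinct. On SA, let $\omega^\gamma$ be an independent environment in which each $v_j$ has been relabelled $s_j$. Accessible paths are self-avoiding. Summing over them and integrating over their labels gives, for bounded $\Phi$,
$$\mathbb E[\Theta(\omega)\Phi(\omega)]=D\,\mathbb E[\mathbf 1_{\rm SA}\Phi(\omega^\gamma)].\tag{4}$$

A *window* is a pair $0\le i<j\le\ell$. Its *duration* is $s_j-s_i$. For $\Phi\ge0$,
$$\mathbb E\sum_{(i,j)\ne(0,\ell)}\Phi\big((e_{i+1},\dots,e_j),s_j-s_i\big)=\sum_{n\ge1}\sum_{\alpha\in E^n}\int_0^t\Phi(\alpha,r)\frac{r^{n-1}}{(n-1)!}\,\frac{Q_{t-r}(w-\Sigma\alpha)}{D}\,dr,\tag{5}$$
where $\Sigma\alpha$ is the sum of the word $\alpha$ and
$$Q_u(z)=2\sum_eK_u(z-e)+u\sum_{e,e'}K_u(z-e-e').$$
The first term of $Q_u$ counts windows with $i=0$ or $j=\ell$. The second equals $\int_0^u(D_s*D_{u-s})(z)\,ds$ and counts the others. By (2),
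$$Q_{t-r}(w-\Sigma\alpha)/D\le C^nN\qquad(\alpha\in E^n).\tag{6}$$

For $x\in A$, let $\xi=\xi^x$ be the random walk on $G$ that makes each jump $\sigma\in S$ at rate 1, starts at 0, and is conditioned on $\xi_t=x$. Thus
$$\mathbb P(\xi_r=y)=k_r(y)k_{t-r}(x-y)/k_t(x).$$
This bridge is Markov, and $\xi_{s+r}-\xi_s$ has the law of $\xi_r$.

**Lemma 3.** Uniformly in $y\in G^N$,
$$\int_\rho^{t-\rho}D_s(y)D_{t-s}(w-y)\,ds\le CNDe^{-cN\rho}.\tag{7}$$
For $y,z$ of bounded norm and $\rho\le r\le t$,
$$K_r(y)K_{t-r}(w-z)\le CK_t(w)e^{-cN\rho}.\tag{8}$$

*Proof.* Let $x\in A\setminus\{0\}$, and choose $\sigma\in S$ with $k_t(x-\sigma)>0$. For $s\le t/2$ we have $\mathbb P(\xi_s=0)\ge c$ and $\mathbb P(\xi_s=\sigma)\ge cs$. Also $\xi_s$ has the law of $x-\xi_{t-s}$. Hence, for all $s\in[0,t]$,
$$\max_y\mathbb P(\xi_s=y)\le1-c\min(s,t-s),\qquad\mathbb P(\xi_s=0)\le1-cs.$$
Expand each $D_\cdot$ in the integrand of (7) as a sum of $O(N)$ terms $K_\cdot$. After division by $K_t(w)$, each resulting product has a bounded number of bounded factors, and its other factors are bridge probabilities. The same holds in (8), where these probabilities are $\mathbb P(\xi_r=0)$. At least $cN$ coordinates of $w$ are nonzero, so both bounds follow. ∎

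## 3. Consequences of convexity

In the next lemma the bridges have duration $\tau$. Put
$$F(r)=\sum_xp(x)\,\mathbb E\ln k_r(\xi_r^x),$$
so that $F(0)=0$ and $F(\tau)=\Gamma$.

**Lemma 4.** We have $F(r)<r\Gamma/\tau$ for $0<r<\tau$, and
$$\lambda-\int a\ln a\,d\nu>\Gamma/\tau.\tag{9}$$

*Proof.* With $\varphi(z)=z\ln z$, let
$$f(r)=\mathbb E\ln k_r(\xi^x_r)=\sum_y\varphi(k_r(y))\,k_{\tau-r}(x-y)/k_\tau(x).$$
The sum converges absolutely, because $k_r(y)$ decays factorially in the word length of $y$.

Given $\xi_{r+s}=z$, the law of $\xi_r$ is $k_r(\cdot)k_s(z-\cdot)/k_{r+s}(z)$. So the conditional Shannon entropy is
$$H(\xi_r\mid\xi_{r+s})=f(r+s)-f(r)-f(s).$$
For $s\le s'$, the Markov property gives
$$H(\xi_r\mid\xi_{r+s})=H(\xi_r\mid\xi_{r+s},\xi_{r+s'})\le H(\xi_r\mid\xi_{r+s'}).$$
Taking $s'=r+s$ shows that $f$ is midpoint convex. It is bounded above, so it is convex. Hence $F$ is convex.

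For small $r$, all terms of $f(r)$ with $y\ne0$ are nonpositive. Keeping only $y\in S\cup\{0\}$ and using (1), we get $F(r)\le(\lambda+o(1))\,r\ln r$. Thus $F$ is not linear. It therefore lies strictly below its chord, and $F'(\tau-)>\Gamma/\tau$.

It remains to compute this derivative. Applying (1) to $k_u(x-y)$ gives
$$f(\tau-u)=\frac{\varphi(k_{\tau-u}(x))+u\sum_\sigma\varphi(k_{\tau-u}(x-\sigma))+O(u^2)}{k_\tau(x)}.$$
Since $\partial_\tau k_\tau(x)=\sum_\sigma k_\tau(x-\sigma)$, this equals
$$\ln k_\tau(x)-u\sum_\sigma\big(a(x,\sigma)-\varphi(a(x,\sigma))\big)+o(u).$$
So $F'(\tau-)$ is the left side of (9). ∎

**Lemma 5.** If $\Gamma\ge0$, then $\mathbb EW=1$ and $W>0$ almost surely.

*Proof.* This is the standard argument for the martingale of [5]. By (9), for small $\theta>0$,
$$\varrho:=\frac{\int a^{1+\theta}d\nu}{(1+\theta)\lambda}<1.$$
The variable $W_1$ has finite variance. Condition on generation $h$. The von Bahr–Esseen inequality, $\mathbb E|\sum X_i|^{1+\theta}\le2\sum\mathbb E|X_i|^{1+\theta}$ for independent centred variables, gives $\mathbb E|W_{h+1}-W_h|^{1+\theta}\le C\varrho^h$. So $W_h\to W$ in $L^{1+\theta}$.

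In particular $\mathbb P(W=0)<1$. The root has infinitely many children with positive marks, and $W=0$ forces all their independent martingale limits to vanish. Hence $\mathbb P(W=0)=0$. ∎

We return to bridges of duration $t$, and put $\psi_x(r,\theta)=\mathbb E\,k_r(\xi^x_r)^\theta$.

**Lemma 6.** There are $\theta\in(0,1]$ and $c>0$ such that, for large $N$ and all $0<r<t$,
$$\prod_{i=1}^N\psi_{w_i}(r,\theta)\le K_t(w)^{\theta r/t}e^{-cN\min(r,t-r)}.$$

*Proof.* Let
$$\Lambda_N(r,\theta)=\sum_xp_N(x)\Big[\ln\psi_x(r,\theta)-\frac{\theta r}t\ln k_t(x)\Big].$$
This is convex in $\theta$ and vanishes at $\theta=0$. So a negative upper bound at $\theta_0$ persists for $\theta<\theta_0$, multiplied by $\theta/\theta_0$.

Fix $\theta\in(0,1]$. By (1), with $o(1)$ referring to $N\to\infty$,
$$\Lambda_N(r,\theta)/r=-\lambda-\theta\Gamma/\tau+O(r^\theta)+o(1),$$
$$\Lambda_N(t-u,\theta)/u=\chi(\theta)+O(u)+o(1),$$
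for small $r$ and $u$, where
$$\chi(\theta)=\int a^{1+\theta}d\nu-(1+\theta)\lambda+\theta\Gamma/\tau.$$
We have $\chi(0)=0$, and $\chi'(0)<0$ by (9). Hence there are $\theta_0,\delta>0$ for which the claim holds when $\min(r,t-r)\le\delta$.

On $[\delta,\tau-\delta/2]$, for fixed $\theta$, the functions $\Lambda_N(\cdot,\theta)$ converge uniformly to a continuous limit $\Lambda(\cdot,\theta)$. By Lemma 4,
$$\partial_\theta\Lambda(r,0+)=F(r)-r\Gamma/\tau<0.$$
The open sets $\{r:\Lambda(r,\theta)<0\}$ therefore cover this interval, and they increase as $\theta\downarrow0$. By compactness, one $\theta\le\theta_0$ works on the whole interval. ∎

## 4. The shape of the spine

A *repeat* is a pair of positions $j<j'\le j+20$ such that $e_j$ and $e_{j'}$ lie in the same coordinate. Let $d(e)=\#\{(f,f')\in E^2:f+f'=e\}$.

**Lemma 7.** In probability,
$$\frac\ell N\to\lambda\tau,\qquad\frac1N\sum_jd(e_j)\to\tau\Delta,\tag{10}$$
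$$\frac1N\#\{(j,j'):j\ne j',\ e_j+e_{j'}=0\}\to\tau^2b,\qquad\frac1N\#\{(j,j'):j\ne j',\ e_j+e_{j'}\in E\}\to\tau^2\Delta.\tag{11}$$
For each fixed $R$, the following hold whp.

* **(T1)** No coordinate is used more than $\ln N$ times.
* **(T2)** $\max_jr_j\le(\ln N)^2/N$, $s_{n_0}>\rho$ and $s_{\ell-n_0}<t-\rho$.
* **(T3)** There are at most $(\ln N)^2$ repeats, and any two are more than 100 positions apart. The first $2n_0$ and last $2n_0$ steps all lie in different coordinates.
* **(T4)** $\|v_j-v_i\|\ge3$ whenever $j-i\ge5$.
* **(T5)** $\|v_j\|\ge R$ and $\|w-v_j\|\ge R$ for $n_0\le j\le\ell-n_0$.

*Proof.* Let $\mathbb P^\circ$ give each word of sum $w$ and length $\ell$ the probability $t^\ell/(\ell!K_t(w))$. Under $\mathbb P^\circ$, the subwords in the $N$ coordinates are independent and are the jump sequences of the bridges $\xi^{w_i}$.

In the bridge to $x$, the expected number of jumps $\sigma$ is $tk_t(x-\sigma)/k_t(x)$. The expected number of ordered pairs of distinct jumps of types $(\sigma,\sigma')$ is $t^2k_t(x-\sigma-\sigma')/k_t(x)$. The probability of $n$ jumps is at most $C|S|^n/n!$. Chebyshev's inequality and a union bound give (10), (11) and (T1) under $\mathbb P^\circ$. The word of $\gamma$ has density $\ell/\mathbb E^\circ\ell$ with respect to $\mathbb P^\circ$. This density tends to 1 in $L^1$, so the statements transfer.

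Given the word, the gaps have the law of
$$r_j=t\zeta_j/(\zeta_1+\dots+\zeta_\ell),\tag{12}$$
with independent standard exponentials $\zeta_j$. This gives (T2).

Given the multiset of steps, their order is uniform. Under (T1), the expected number of repeats is $O(\ln N)$. The expected number of pairs of repeats within 100 positions is $O((\ln N)^2/N)$. The last assertion of (T3) fails with probability $O(n_0^2\ln N/N)$. This proves (T3).

A word violating (T4) can be completed to a word of sum zero with at most two more letters. By (3), (5) and (6), the expected number of violating windows of duration at most $\rho$ is at most
$$\sum_{n\ge5}C^nN^{\lfloor n/2\rfloor+2}\rho^n=o(1).$$
By (5) and (8), the expected number of longer violating windows is at most $N^Ce^{-cN\rho}$. The window $(0,\ell)$ does not violate (T4), since $\|w\|\ge cN$.

Finally, the left side of (7), divided by $D$, is the expected number of visits of $\gamma$ to $y$ at times in $[\rho,t-\rho]$. Balls of radius $R$ have polynomial size, so (T5) follows from (7) and (T2). ∎

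## 5. Detours

Assume SA. A *detour* over the window $(i,j)$ is a self-avoiding path from $v_i$ to $v_j$ whose interior avoids $\gamma$, and which is not an arc of $\gamma$. Write $n=j-i$, let $n'$ be the length of the detour, and let $r=s_j-s_i$ be its duration.

The detour is *open* if its interior labels increase and lie in $(s_i,s_j)$. When the labels off $\gamma$ are independent uniforms, this has conditional probability $r^{n'-1}/(n'-1)!$. The detour is *elementary* if $n+n'\le4$. Let $J$ be the number of open elementary detours.

Fix $h\ge1$. The *ends* $\mathcal E$ of $\gamma$ are its first $h$ and last $h$ steps, together with the corresponding gaps. Let $J_\infty$ be a Poisson$(2\kappa)$ variable, independent of everything else.

**Lemma 8.**

1. $\mathbb P({\rm SA})\to e^{-\tau b/\lambda}$. For each $j$, in probability,
$$\mathbb P({\rm SA},J=j\mid\mathcal E)\to e^{-\tau b/\lambda}\,\mathbb P(J_\infty=j).$$
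2. On SA, the variables $\mathbb E[J\mid\gamma]$ are tight. Whp on SA, the open elementary detours have disjoint windows, all contained in $[n_0,\ell-n_0]$.

*Proof.* **Patterns in the word.** Let $B_0,B_1,B_2$ count the positions $j$ with, respectively,
$$e_j+e_{j+1}=0,\qquad e_j+e_{j+1}\in E,\qquad e_j+e_{j+2}=0.$$
Assume (T3) and (T4). Then SA is equivalent to $B_0=0$, because a closed subword of length 3 or 4 contains two repeats. On SA, the number of elementary detours with $n'=1$ is $B_1+B_2$, because three consecutive steps cannot lie in one coordinate. These detours are always open.

Condition on $\mathcal E$ and on the multiset of steps, viewed as distinguishable tokens. The $\ell-2h$ middle tokens are uniformly ordered. By (T3), we may ignore patterns involving an end token. A potential occurrence is an ordered pair of tokens together with a pattern that it fits. We compute joint factorial moments by summing over $q$-tuples of distinct potential occurrences.

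A tuple using $2q$ distinct tokens occurs with probability $(1+o(1))\ell^{-q}$. By (T1), only $o(N^q)$ tuples use fewer tokens.

For such a tuple, join two tokens if they form one of its pairs. A component with $n$ tokens lies in one coordinate. It has $O(N(\ln N)^{n-1})$ choices and costs a probability factor $O(N^{1-n})$. Distinct occurrences on the same two tokens are incompatible, so a tuple of positive probability has a component with $n\ge3$. These tuples therefore contribute $o(1)$.

By (10) and (11), the conditional law of $(B_0,B_1,B_2)$ converges in probability to that of independent Poisson variables with means
$$\tau b/\lambda,\qquad\tau\Delta/\lambda,\qquad\tau b/\lambda.\tag{13}$$

**Detours with interior vertices.** Now condition on a self-avoiding $\gamma$ with $\ell\le CN$ satisfying (T1)–(T4). The remaining types are $(n,n')=(1,2),(2,2),(1,3)$. At a given starting index $i$ there are $O(1)$ detours of the first two types and $O(N)$ of the third. By (T2), their probabilities sum to $O((\ln N)^4/N)$.

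A detour of type $(1,3)$ either stays in one coordinate or has the word $(f,e_{i+1},-f)$ with $f$ in another coordinate. We discard:

* all detours of the three types starting within 30 positions of a repeat, or outside $[n_0,\ell-n_0-3]$;
* all detours of type $(1,3)$ that use only coordinates of $e_{i-10},\dots,e_{i+10}$.

The second class has $O(1)$ members per index. So the discarded probabilities sum to $o(1)$. The retained detours are:

| Kind | Interior vertices | Probability |
|---|---|---|
| swap | $v_i+e_{i+2}$ | $r_{i+1}+r_{i+2}$ |
| triangle, $f+f'=e_{i+1}$ | $v_i+f$ | $r_{i+1}$ |
| side-step, $\pm f\in E$ | $v_i+f,\ v_{i+1}+f$ | $r_{i+1}^2/2$ |

By (T4), a listed vertex can equal a vertex of $\gamma$, or a vertex listed at another index, only if the indices differ by at most 5. The steps $e_{i-10},\dots,e_{i+10}$ lie in different coordinates. Comparing coordinates now shows two things. First, all listed vertices are off $\gamma$, so every listed configuration is a detour. Second, two retained detours share an interior vertex only if they are side-steps at consecutive indices with the same $f$. Such side-steps cannot both be open, since they require the shared label to lie in disjoint intervals.

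We use the following case of the Chen–Stein bound [1]. Suppose each indicator $I_\alpha$ is independent of the family of its non-neighbours and is incompatible with each of its neighbours. Then $\sum I_\alpha$ is within $C\sum\mathbb EI_\alpha\,\mathbb EI_\beta$, in total variation, of the Poisson law with the same mean. The sum here runs over equal or neighbouring pairs. In our case this bound is $o(1)$.

By (10) and (12), the total means of the three kinds are, up to $o(1)$,
$$2\sum_jr_j\to2\tau,\qquad\sum_jr_jd(e_j)\to\frac{\tau\Delta}\lambda,\qquad\frac{bN}2\sum_jr_j^2\to\frac{\tau b}\lambda,$$
in probability. Adding the means of $B_1$ and $B_2$ from (13) gives $2\kappa$. This proves part 1 and the tightness claim.

The detours with $n'=1$ correspond to distinct repeats. By (T3), they lie in $[n_0,\ell-n_0]$ and are far from each other. By construction they are far from the retained detours. The probability that two retained detours with intersecting windows are both open is $O((\ln N)^8/N)$. This proves part 2. ∎

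Taking $\Phi=1$ in (4) now gives $m\sim e^{-\tau b/\lambda}D$.

For $T\ge0$, let $\mathcal D_T$ be the set of non-elementary detours of duration at most $t-T/N$. Let $\Theta_T$ count the accessible paths of $\omega^\gamma$ that use a detour in $\mathcal D_T$.

**Lemma 9.** For every $\delta>0$,
$$\lim_{T\to\infty}\limsup_{N\to\infty}\mathbb P({\rm SA},\ \Theta_T>\delta M)=0.$$
If $D\to0$, then $\mathbb P({\rm SA},\ \Theta_0>0)\to0$.

*Proof.* Give a detour of duration $r$ the weight $M^{-r/t}\,\mathbb P(\text{open}\mid\gamma)$. Write $g(\cdot)$ for the total weight of a set of detours.

An accessible path meets the vertices of $\gamma$ in increasing order. It is therefore determined by its set of detours. These have disjoint interiors, so they are open independently, and their durations sum to at most $t$. Since $M\ge1$,
$$\mathbb E[\Theta_T\mid\gamma]\le M\,g(\mathcal D_T)\exp\big(\mathbb E[J\mid\gamma]+g(\mathcal D_0)\big).\tag{14}$$

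*Durations at most $\rho$.* A detour and its window form a word of sum zero and length $q=n+n'$. By (3), (5) and (6), the expected total weight of non-elementary detours of duration at most $\rho$ is at most
$$\sum_{q\ge5}\ \sum_{n+n'=q}\frac{(Cq)^qN^{1+\lfloor q/2\rfloor}\rho^{q-1}}{(n-1)!\,(n'-1)!}\le\sum_{q\ge5}C^qN^{1.9-0.4q}=o(1).$$

*Longer durations.* The detours over a window $(i,j)$ of duration $r$ have total weight at most
$$g_{ij}=M^{-r/t}D_r(v_j-v_i).$$
Take $\theta$ from Lemma 6 and put $\varepsilon=D/M\le1$. By (5), the contribution to $\mathbb E\sum g_{ij}^\theta$ from durations in $dr$, for $r<t$, is
$$M^{-\theta r/t}D^{-1}\sum_vD_r(v)^{1+\theta}Q_{t-r}(w-v)\,dr.\tag{15}$$

Use $D_r(v)^{1+\theta}\le|E|^\theta\sum_eK_r(v-e)^{1+\theta}$ and expand $Q_{t-r}$. Each resulting sum over $v$ has the form
$$\sum_vK_r(v)^{1+\theta}K_{t-r}(w'-v),$$
where $w'$ differs from $w$ in at most three coordinates. This sum factorises over coordinates. Each unchanged coordinate gives $k_t(w_i)\psi_{w_i}(r,\theta)$, and each changed coordinate gives a bounded factor.

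The quantities $k_t(x)\psi_x(r,\theta)$ are bounded below for $x\in A$: keep only the term $\xi_r=0$ if $r\le t/2$, and only $\xi_r=x$ otherwise. So, by Lemma 6, the sum is at most
$$CK_t(w)^{1+\theta r/t}e^{-cN\min(r,t-r)}.$$
Since $K_t(w)\le CD/N$, expression (15) is at most
$$C\,\varepsilon^{\theta r/t}\,N^{\theta(t-r)/t}\,\big(N+(t-r)N^2\big)\,e^{-cN\min(r,t-r)}\,dr.$$

The integral of this over $[\rho,t/2]$ is $o(1)$. Its integral over $[t/2,t-T/N]$ is at most $C\varepsilon^{\theta/2}e^{-cT}$, with a smaller $c$, because the exponential absorbs $N^{\theta(t-r)/t}$. The window $(0,\ell)$ is included only when $T=0$, and $g_{0\ell}=\varepsilon$.

Using $(\sum g_{ij})^\theta\le\sum g_{ij}^\theta$, we conclude that
$$g(\mathcal D_T)\le o_{\mathbb P}(1)+R_T,\qquad\text{where}\quad\mathbb ER_T^\theta\le C\varepsilon^{\theta/2}e^{-cT}.$$
By this bound at $T=0$ and Lemma 8, the exponential in (14) is tight. Both claims follow from the conditional Markov inequality. ∎

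## 6. The two ends

For a step $e$ equal to $\sigma$ in coordinate $i$, put $a(e)=a(w_i,\sigma)$. Then $\sum_ea(e)\sim\lambda N$. Define
$$V_h(\omega)=\sum_{(f_1,\dots,f_h)}\Big(\prod_{j=1}^ha(f_j)\Big)e^{-\lambda N\omega(u_h)}\,\mathbf 1\{0<\omega(u_1)<\dots<\omega(u_h)<t\}.$$
The sum is over steps in $h$ different coordinates, and $u_j=f_1+\dots+f_j$. Define $V'_h$ in the same way, with $t-\omega(w-u_j)$ in place of $\omega(u_j)$. Put $Z_h=V_hV_h'$. It depends only on labels within distance $h$ of $0$ or $w$.

Let $\omega$ be independent of $\gamma$. Obtain $\eta$ from $\omega$ by relabelling $v_j$ with $s_j$ for $j\le h$ and for $j\ge\ell-h$. If these vertices are not distinct, put $\eta=\omega$. Thus $\eta$ is a function of $(\mathcal E,\omega)$.

**Lemma 10.** For fixed $h$, the variable $Z_h(\omega)$ converges in law to $W_hW_h'$, a product of independent copies. Moreover,
$$\sup_{|\Phi|\le1}\big|\mathbb E\Phi(\eta)-\mathbb E[Z_h(\omega)\Phi(\omega)]\big|\to0.$$

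*Proof.* Restrict $V_h$ to terms with $\omega(u_h)\le T/N$, and restrict $W_h$ to births before time $T$. In both cases the lost expectation is at most $\mathbb P(\mathrm{Gamma}(h,\lambda)>T)+o(1)$. It therefore suffices to treat the restricted sums.

Reveal the labels level by level, where the level of a vertex is its number of nonzero coordinates. The number of restricted paths reaching level $j$ has bounded mean. Each endpoint has $(N-j)|S|$ possible extensions, all with unrevealed labels. Their labels multiplied by $N$, with marks $a(e)$, converge to the offspring Poisson process.

Two distinct vertices at level $j$ have at most one common extension, and its label is below $T/N$ with probability $T/N$. So whp distinct paths keep distinct endpoints, and their offspring processes are asymptotically independent. Induction on $j$ gives $V_h\to W_h$ in law. The same argument applies to $V_h'$, which uses a disjoint set of labels.

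For the second claim, let $z$ be the sum of the $2h$ end steps and $u$ the sum of their gaps. With respect to counting measure times Lebesgue measure, $\mathcal E$ has density $D_{t-u}(w-z)/D$ on $\{u<t\}$.

Consider the region where the $2h$ steps lie in different coordinates and $u\le T/N$. It has bounded measure. On it, the product formula for $K$ gives, uniformly,
$$D_{t-u}(w-z)/D=e^{-\lambda Nu}\prod_{\text{end steps }e}a(e)+o(1).$$
Let $\pi$ be the measure with density $e^{-\lambda Nu}\prod a(e)$. Its total mass tends to 1. Its mass outside the region tends to 0 as $N\to\infty$ and then $T\to\infty$. Hence the law of $\mathcal E$ is within $o(1)$ of $\pi$ in total variation.

Restrict $\pi$ so that each end uses distinct coordinates and has duration less than $t$. This removes mass $o(1)$. Planting ends according to the restricted measure gives exactly the measure $Z_h(\omega)\,\mathbb P(d\omega)$, as one sees by expanding $V_hV_h'$. ∎

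The proof also shows that $Ns_h$ and $N(t-s_{\ell-h})$ converge in law to $\mathrm{Gamma}(h,\lambda)$.

## 7. The effect of planting the middle

Let $\gamma,\omega,\omega'$ be independent, with $\omega'$ a copy of $\omega$. Put
$$U_1=\{y:\|y-v_j\|\le1\text{ for some }n_0\le j\le\ell-n_0\},\qquad U=U_1\cup\{v_j:h<j<\ell-h\}.$$
On SA, define two further environments:

* $\eta'$ is $\eta$ with the labels on $U$ replaced by those of $\omega'$, except at the $v_j$ with $j\le h$ or $j\ge\ell-h$;
* $\eta''$ is $\eta'$ with every $v_j$ relabelled $s_j$.

Given $\gamma$, the environment $\eta'$ has the law of $\eta$, and $\eta''$ has the law of $\omega^\gamma$. From now on $J$ is computed from $\gamma$ and $\omega'$, and $\Theta_T$ is computed in $\eta''$.

**Lemma 11.** For fixed $h$, whp on SA, $Z_h(\eta'')=Z_h(\eta)$. For every $\delta>0$,
$$\lim_{h\to\infty}\limsup_{N\to\infty}\mathbb P\big({\rm SA},\ |\Theta(\eta'')-\Theta(\eta)-2^J|>\delta M\big)=0.$$

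*Proof.* Use Lemma 7 with $R=3h+5$. By (T3) and (T5), the set $U$ is at distance more than $h$ from $0$ and $w$. This gives the first claim.

**Without the planted middle, few paths meet $U$.** Let $\Theta^U$ count the accessible paths that meet $U$. We show that, on SA,
$$\Theta^U(\eta)/M\to0\quad\text{in probability}.\tag{16}$$
The same then holds for $\eta'$.

Condition on a self-avoiding word with $\ell\le CN$ satisfying (T3) and (T5). This fixes $U$, and $|U|\le CN^2$. The $2h$ planted labels are uniform order statistics, with joint density at most $(\ell/t)^{2h}$. So the conditional law of $\eta$ is at most $(CN)^{2h}$ times the law of $\omega$. There are three ways for a path to meet $U$.

1. It meets $U$ at a label in $[\rho,t-\rho]$. By (7), the expected number of such paths is at most $(CN)^{2h+3}De^{-cN\rho}=o(M)$.
2. It meets some $y\in U_1$ at a label in $(0,\rho)\cup(t-\rho,t)$. Under $\omega$, such a path exists with probability at most $K_\rho(y)+K_\rho(w-y)$. By (2) and (T5), the total probability under $\eta$ is at most $(CN)^{2h+2}(C\rho)^{R-1}=o(1)$.
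3. It meets $U\setminus U_1$ at such a label. This set has at most $2n_0$ vertices, whose labels in $\eta$ are uniform. So the probability is at most $4n_0\rho=o(1)$.

This proves (16).

**Comparison.** The environments $\eta$ and $\eta''$ agree off $U$, so they have the same accessible paths avoiding $U$. Suppose that $s_h>T/N$ and $s_{\ell-h}<t-T/N$. Divide the accessible paths of $\eta''$ that meet $U$ into three classes.

* *Paths using only elementary detours.* Apply Lemma 8(2) to both $\omega'$ and $\eta''$. Whp all open elementary detours in either environment have windows in $[n_0,\ell-n_0]$. Their interiors then lie in $U_1\setminus\gamma$, where the two environments agree. So $\eta''$ has exactly $J$ open elementary detours, and their windows are disjoint. Every subset of them gives one accessible path, which contains $v_{h+1}\in U$. This class has $2^J$ members.
* *Paths using a detour in $\mathcal D_T$.* There are at most $\Theta_T$ of these.
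* *All remaining paths.* Each uses a detour of duration greater than $t-T/N$, so it avoids every $v_j$ with $h<j<\ell-h$. It is therefore accessible in $\eta'$. There are at most $\Theta^U(\eta')$ of these.

Thus, outside an event of probability $o(1)$,
$$|\Theta(\eta'')-\Theta(\eta)-2^J|\le\Theta_T+\Theta^U(\eta)+\Theta^U(\eta').$$
First choose $T$ large and use Lemma 9. The assumption on $s_h$ and $s_{\ell-h}$ fails with limiting probability at most $2\,\mathbb P(\mathrm{Gamma}(h,\lambda)\le T)$, which tends to 0 as $h\to\infty$. Together with (16), this proves the lemma. ∎

## 8. Proof of Theorem 1

The asymptotic formula for $m$ was proved after Lemma 8.

**Part (c).** By Lemmas 8 and 9, conditionally on SA, the variable $\Theta(\omega^\gamma)$ converges in law to $2^{J_\infty}$. By (4), for bounded $f$,
$$\mathbb E[\Theta f(\Theta)]/m\to\mathbb Ef(2^{J_\infty}).$$
Taking $f(n)=1/n$ for $n\ge1$ gives
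$$\mathbb P(\Theta\ge1)/m\to\mathbb E2^{-J_\infty}=e^{-\kappa}.$$
Taking $f=2^{-j}\mathbf 1_{\{2^j\}}$ gives $\mathbb P(\Theta=2^j)/m\to e^{-2\kappa}\kappa^j/j!$. Dividing the two limits proves (c).

**A common step for (a) and (b).** The environment $\eta$ is a function of $(\mathcal E,\omega)$, and $\omega$ is independent of $(\gamma,\omega')$. So Lemmas 8(1) and 10 give, for fixed $h$ and uniformly over $|\Phi|\le1$,
$$\frac Dm\,\mathbb E[\mathbf 1_{\rm SA}\Phi(\eta,J)]=\mathbb E[Z_h(\omega)\Phi(\omega,J_\infty)]+o(1).\tag{17}$$

In case (a), put $Y_N=\Theta/m$ and $I=0$. In case (b), put $Y_N=\Theta$ and $I=2^{J_\infty}$. In both cases $Y_N$ is tight. Let $f$ be continuous with compact support in $[0,\infty)^2$. Applying (4), Lemma 11 and (17) in turn, we obtain
$$\lim_{h\to\infty}\limsup_{N\to\infty}\Big|\mathbb E\Big[\frac\Theta mf(Y_N,Z_h)\Big]-\mathbb E\big[Z_hf(Y_N+I,Z_h)\big]\Big|=0.\tag{18}$$
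In case (a) we used that $M/m$ is bounded and that $2^J/m\to0$ in probability. In case (b) we used that $M$ is bounded.

Take any subsequence along which $Y_N$ converges in law. Pass to a further subsequence along which $(Y_N,Z_h)$ converges in law for every $h$. Then let $h\to\infty$ along a subsequence on which these limit laws converge. We obtain a pair $(Y,Z)$, where $Y$ has the chosen limit law and $Z$ has the law of $WW'$, by Lemma 10. The test functions in (18) are bounded and continuous, so (18) passes to the limit.

**Part (a).** The limiting identity is $\mathbb E[(Y-Z)f(Y,Z)]=0$ for every $f$. Hence $Y=Z$ almost surely. Every subsequential limit of $\Theta/m$ therefore has the law of $WW'$.

**Part (b).** The limiting identity is
$$\mathbb E[Yf(Y,Z)]=\mu\,\mathbb E[Zf(Y+2^{J_\infty},Z)].$$
Since $Y$ takes nonnegative integer values, almost surely, for all $n\ge1$,
$$n\,\mathbb P(Y=n\mid Z)=\mu Z\sum_{j\ge0}\mathbb P(J_\infty=j)\,\mathbb P(Y=n-2^j\mid Z).$$
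This recursion and the total mass 1 determine the conditional law of $Y$. Differentiating the generating function shows that the recursion is satisfied by the compound Poisson law in which jumps of size $2^j$ have intensity
$$\mu Z\,2^{-j}\,\mathbb P(J_\infty=j)=\mu e^{-\kappa}Z\cdot e^{-\kappa}\frac{\kappa^j}{j!}.$$
This is the law stated in (b). ∎
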